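\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,cite,paralist}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title{A Short Proof of Free-Energy and Boundary-Force Convergence
for Phase-Field Molecular Solvation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorems of Dai, Li, and Lu on the
sharp-interface limit of a phase-field solvation model with Poisson--Boltzmann
electrostatics. These theorems assert that the free energies $\Gamma$-converge, and that
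convergence of the total free energy forces that of each of its parts and of each of the
associated forces. We obtain recovering sequences by averaging an explicit profile over the
levels of a smooth function. One change of variable then replaces the approximation by smooth
sets and the geometry of their distance functions. We obtain the surface force from one
algebraic identity and the definition of perimeter, without equi-partition of energy,
rectifiability, or Reshetnyak's theorem. The electrostatics is handled by a uniform bound on
the potential and by monotonicity.
\end{abstract}

\section{Introduction}
\label{s:intro}

We revisit the work of Dai, Li, and Lu \cite{DLL} on two variational descriptions of a charged
molecule in water. This section recalls the two models and explains how our proof compares with
earlier ones. Precise definitions and statements follow in Section~\ref{s:main}.

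\subsection{The Sharp-Interface Model}

A molecule with atoms at $x_1,\dots,x_N$ fills a part $G$ of a region $\Omega\subset\R^3$, and
solvent fills the rest. The variational implicit-solvent model \cite{DSM,DLL} assigns to $G$
the free energy
\begin{equation}
\label{F0}
F_0[\chi_G]=P_0|G|+\gamma_0P_\Omega(G)+\rho_0\int_{\Omega\setminus G}U\,dx+F_{\rm ele}[\chi_G].
\end{equation}
Here $\chi_G$, $|G|$, and $P_\Omega(G)$ are the characteristic function, the volume, and the
perimeter in $\Omega$ of the set $G$. The constants $P_0$, $\gamma_0$, and $\rho_0$ are the
pressure, the surface tension, and the solvent density. The potential $U$ is typically of
Lennard-Jones type and has a non-integrable singularity at each atom. The electrostatic term
is described next, for both models at once.

\subsection{The Phase-Field Model}

In the phase-field model \cite{LiLiu,DLL}, a function $\phi$ takes the place of $\chi_G$. For a
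small $\xi>0$, the perimeter is replaced by the van der Waals--Cahn--Hilliard energy
\[
S_\xi[\phi]=\int_\Omega e_\xi(\phi)\,dx,\qquad
e_\xi(\phi)=\frac\xi2|\nabla\phi|^2+\frac1\xi W(\phi),\qquad W(s)=18s^2(1-s)^2,
\]
for which $\int_0^1\sqrt{2W(s)}\,ds=1$. The free energy becomes
\begin{equation}
\label{Fxi}
F_\xi[\phi]=P_0\int_\Omega\phi^2\,dx+\gamma_0S_\xi[\phi]
+\rho_0\int_\Omega(\phi-1)^2U\,dx+F_{\rm ele}[\phi].
\end{equation}
Its last term is $F_{\rm ele}[\phi]=-E_\phi[\psi_\phi]$, where
\begin{equation}
\label{E}
E_\phi[u]=\int_\Omega\left[\frac{\ve(\phi)}2|\nabla u|^2-\rho u+(\phi-1)^2B(u)\right]dx
\end{equation}
and the potential $\psi_\phi$ solves the Poisson--Boltzmann problem
\begin{equation}
\label{PB}
-\nabla\cdot\ve(\phi)\nabla\psi+(\phi-1)^2B'(\psi)=\rho\quad\mbox{in }\Omega,
\qquad\psi=\psi_\infty\quad\mbox{on }\partial\Omega.
\end{equation}
The functions $\ve$, $\rho$, and $B$ describe the dielectric, the fixed charges, and the mobile
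ions.

\subsection{Main Results and Connections to Earlier Work}

We reprove in full the four main theorems of \cite{DLL} and their corollary. They keep here
the numbers they have in the arXiv version of that paper. The results are due to those authors,
and our contribution is the proof. It is simpler in three places.

\begin{compactenum}
\item[(1)]
\emph{The recovering sequence.} The classical construction for $S_\xi$
\cite{MM,Modica,Sternberg}, on which \cite{LiZhao,DLL} rely, has two stages. First $G$ is
approximated by smooth sets whose boundaries meet $\partial\Omega$ in zero area. This takes an
extension theorem, the co-area formula, and Sard's theorem. Then a profile is composed with
the distance to such a boundary, which requires the convergence of the areas of parallel
surfaces. We replace both stages by one use of Fubini's theorem (Lemma~\ref{l:upper}), and no
surface appears in the argument. The singularities of $U$ are treated afterwards by taking
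the maximum with a small bump.

\item[(2)]
\emph{The surface force.} The convergence of the stress tensor of $S_\xi$ goes back to Luckhaus
and Modica \cite{LM}. Their route is to prove equi-partition of energy and then apply
Reshetnyak's continuity theorem; see \cite{LeSternberg} for an account and \cite{Spector} for
a short proof of the latter theorem. The proof in \cite{DLL} combines equi-partition with a
covering of the reduced boundary by $C^1$ hypersurfaces. We use instead a single pointwise
identity (Lemma~\ref{l:identity}), tested with a vector field that is almost optimal in the
definition of $P_\Omega(G)$.

\item[(3)]
\emph{The electrostatics.} We bound $\psi_\phi$ in $L^\infty(\Omega)$ independently of $\phi$.
Subtracting two equations then gives strong convergence of the potentials directly. This
replaces the extraction, identification, and upgrading of a weak limit in \cite{DLL}.
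\end{compactenum}

\medskip
Several of the ideas are borrowed. The lower bound and the optimal profile are those of Modica
and Mortola \cite{MM,Modica}. Covering the atoms by small balls comes from \cite{LiZhao,DLL},
and the $L^\infty$ bound uses Stampacchia's truncation method \cite{Stampacchia}. Selecting a
good level by averaging is familiar from the smooth approximation of sets \cite{Giusti}, and
from the averaging over translations of the target in \cite{HKL,ABO}. Transition layers whose
width varies with the gradient of a level-set function are used in numerical analysis
\cite{ETT}. Upper bounds that bypass smooth sets were obtained for harder problems in
\cite{Poliakovsky,CDL}, by mollification and the fine properties of $BV$ functions. We do not
know of an earlier appearance of the argument in Lemma~\ref{l:upper}.

The closest precedent for (2) is the tilt-excess and relative entropy method of Laux and Simon
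\cite{LS} and Fischer, Laux, and Simon \cite{FLS}; see also \cite{LSU}, and
\cite[Lemma~2.8]{CH26} for a related estimate of the stress near a smooth interface. Our
quantity $d$ in Lemma~\ref{l:identity} is exactly the relative entropy density of \cite{FLS}.
In \cite{FLS} it is split into an equi-partition error and a tilt of the diffuse normal
$\nabla\phi/|\nabla\phi|$, and these are estimated separately. We complete the square in the
vector $\nabla\phi$ itself, which makes both the splitting and the diffuse normal unnecessary.

\subsection{Organization of the Paper}

Section~\ref{s:main} contains the hypotheses, the theorems, and the textbook facts that we
quote. Section~\ref{s:PB} treats the electrostatics, Section~\ref{s:energy} the free energy,
and Section~\ref{s:force} the forces. No result of \cite{DLL}, and no result on phase
transitions, is used without proof.

\section{Main Theorems}
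\label{s:main}

\subsection{Assumptions}

The following hypotheses stand except where a statement specifies its own $\Omega$. Each is
implied by the hypothesis with the same label in \cite{DLL}.
\begin{compactenum}
\item[(A1)]
$\Omega\subset\R^3$ is a bounded Lipschitz domain containing $x_1,\dots,x_N$. Moreover,
$P_0,\gamma_0,\rho_0>0$, $\rho\in L^\infty(\Omega)$, and $\psi_\infty\in W^{1,\infty}(\Omega)$.
\item[(A2)]
$U$ is of class $C^1$ and bounded below on $\R^3\setminus\{x_1,\dots,x_N\}$.
\item[(A3)]
$\ve:\R\to\R$ is continuous and bounded, and $\ve\ge\ve_*$ for a constant $\ve_*>0$. We write
$\ve_{\rm p}=\ve(1)$ and $\ve_{\rm w}=\ve(0)$.
\item[(A4)]
$B\in C^1(\R)$ is convex and $B\ge B(0)=0$.
\end{compactenum}
Throughout, $\{\xi_k\}$ is an arbitrary sequence in $(0,1]$ that tends to $0$. We write
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set $s^\pm=\max(\pm s,0)$.

\subsection{Theorems on Free-Energy Convergence}

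For a measurable subset $G$ of a bounded open set $\Omega\subset\R^n$, the perimeter is
\begin{equation}
\label{perimeter}
P_\Omega(G)=\sup\left\{\int_G\nabla\cdot g\,dx:\ g\in C_c^1(\Omega,\R^n),\ |g|\le1\right\}.
\end{equation}
When it is finite, the Riesz representation theorem provides a measure $\mu$ on $\Omega$ of
total mass $P_\Omega(G)$ and a unit vector field $\nu$ such that
\begin{equation}
\label{GaussGreen}
\int_G\nabla\cdot g\,dx=\int_\Omega g\cdot\nu\,d\mu\qquad\forall g\in C_c^1(\Omega,\R^n).
\end{equation}
By De Giorgi's theorem, $\mu$ is $\calH^{n-1}$ restricted to the reduced boundary
$\partial^*G\cap\Omega$, and $\nu$ is the outer normal \cite[Chapter~5]{EG}. This matches our
notation with that of \cite{DLL}; the proofs need only \eqref{perimeter} and
\eqref{GaussGreen}.

We quote two further facts, valid for bounded Lipschitz domains. The first is proved by
mollification, and the second is needed only for Corollary~\ref{c:min}.
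\begin{compactenum}
\item[(F1)]
If $P_\Omega(G)<\infty$, there are functions $u_j\in C^\infty(\overline\Omega)$ with
$\|u_j-\chi_G\|_1\to0$ and $\|\nabla u_j\|_1\to P_\Omega(G)$
\cite[Sections 5.2.2 and 4.2.1]{EG}.
\item[(F2)]
A sequence of characteristic functions of sets of uniformly bounded perimeter has a
subsequence that converges in $L^1(\Omega)$ \cite[Section 5.2.3]{EG}.
\end{compactenum}

\medskip
Let $\calA=\psi_\infty+H_0^1(\Omega)$. For $\phi\in L^4(\Omega)$, let $\psi_\phi$ be the
minimizer of $E_\phi$ over $\calA$ given by Theorem~\ref{t:PB}, and let
$F_{\rm ele}[\phi]=-E_\phi[\psi_\phi]$. We define $F_\xi$ by \eqref{Fxi} on $H^1(\Omega)$, and
$F_0$ by \eqref{F0} on characteristic functions of sets of finite perimeter. Both are extended
by $+\infty$ to the rest of $L^1(\Omega)$.

\begin{theorem}[$\Gamma$-convergence]
\label{t:Gamma}
Let $\phi\in L^1(\Omega)$.
\begin{compactenum}
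\item[\rm(1)]
Every sequence $\phi_k\to\phi$ in $L^1(\Omega)$ satisfies
$\liminf_{k\to\infty}F_{\xi_k}[\phi_k]\ge F_0[\phi]$.
\item[\rm(2)]
Some sequence $\phi_k\to\phi$ in $L^1(\Omega)$ satisfies
$\limsup_{k\to\infty}F_{\xi_k}[\phi_k]\le F_0[\phi]$.
\end{compactenum}
\end{theorem}

\begin{corollary}
\label{c:min}
The infimum of $F_0$ over $L^1(\Omega)$ is finite and is attained at the characteristic
function of a set of finite perimeter.
\end{corollary}

\begin{theorem}[Convergence of the parts]
\label{t:parts}
Suppose that $\phi_k\in H^1(\Omega)$, $\phi_k\to\chi_G$ a.e.\ in $\Omega$, and
$F_{\xi_k}[\phi_k]\to F_0[\chi_G]<\infty$. Then the following limits hold and are finite:
\begin{align*}
&\int_\Omega\phi_k^2\,dx\to|G|,
&&S_{\xi_k}[\phi_k]\to P_\Omega(G),\\
&\int_\Omega(\phi_k-1)^2U\,dx\to\int_{\Omega\setminus G}U\,dx,
&&F_{\rm ele}[\phi_k]\to F_{\rm ele}[\chi_G].
\end{align*}
\end{theorem}

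\subsection{Stress Tensors and Theorems on Force Convergence}

As in \cite{DLL}, the forces are expressed in weak form through the stress tensors
\begin{align*}
T_{\rm vol}(\phi)&=P_0\phi^2I,\\
T_{\xi,{\rm sur}}(\phi)&=\gamma_0T_\xi(\phi),\qquad\mbox{where}\quad
T_\xi(\phi)=e_\xi(\phi)I-\xi\nabla\phi\otimes\nabla\phi,\\
T_{\rm vdW}(\phi)&=\rho_0(\phi-1)^2UI,\\
T_{\rm ele}(\phi)&=\ve(\phi)\nabla\psi_\phi\otimes\nabla\psi_\phi
-\left[\frac{\ve(\phi)}2|\nabla\psi_\phi|^2+(\phi-1)^2B(\psi_\phi)\right]I.
\end{align*}
For matrices we use the product $X:Y=\sum_{i,j}X_{ij}Y_{ij}$ and the norm $|X|=(X:X)^{1/2}$.

\begin{theorem}[Convergence of the solvation forces]
\label{t:force}
Under the hypotheses of Theorem~\ref{t:parts}, every $V\in C_c^1(\Omega,\R^3)$ satisfies
\begin{align}
\label{fvol}
&\int_\Omega T_{\rm vol}(\phi_k):\nabla V\,dx\to\int_\Omega T_{\rm vol}(\chi_G):\nabla V\,dx,\\
\label{fsur}
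&\int_\Omega T_{\xi_k,{\rm sur}}(\phi_k):\nabla V\,dx
\to\gamma_0\int_\Omega(I-\nu\otimes\nu):\nabla V\,d\mu,\\
\label{fele}
&\int_\Omega\left[T_{\rm ele}(\phi_k):\nabla V-\rho\nabla\psi_{\phi_k}\cdot V\right]dx
\to\int_\Omega\left[T_{\rm ele}(\chi_G):\nabla V-\rho\nabla\psi_{\chi_G}\cdot V\right]dx.
\end{align}
If the support of $V$ contains none of the points $x_i$, then also
\begin{multline}
\label{fvdW}
\int_\Omega\left[T_{\rm vdW}(\phi_k):\nabla V+\rho_0(\phi_k-1)^2\nabla U\cdot V\right]dx\\
\to\int_\Omega\left[T_{\rm vdW}(\chi_G):\nabla V+\rho_0(\chi_G-1)^2\nabla U\cdot V\right]dx.
\end{multline}
\end{theorem}

The surface part holds in every dimension.

\begin{theorem}[Convergence of the surface force]
\label{t:CH}
Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open. Suppose that $\phi_k\in H^1(\Omega)$,
$\phi_k\to\chi_G$ a.e.\ in $\Omega$, and $S_{\xi_k}[\phi_k]\to P_\Omega(G)<\infty$. Then, for
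every bounded and continuous $\Psi:\Omega\to\R^{n\times n}$,
\begin{equation}
\label{CH1}
\int_\Omega T_{\xi_k}(\phi_k):\Psi\,dx\to\int_\Omega(I-\nu\otimes\nu):\Psi\,d\mu.
\end{equation}
Suppose further that $\phi_k\in H^2(\Omega)$, and that $G$ is an open set with $C^2$ boundary
and $\overline G\subset\Omega$. Then, for every $V\in C_c^1(\Omega,\R^n)$,
\begin{equation}
\label{CH2}
\int_\Omega\left[-\xi_k\Delta\phi_k+\frac1{\xi_k}W'(\phi_k)\right]\nabla\phi_k\cdot V\,dx
\to-(n-1)\int_{\partial G}H\,\nu\cdot V\,dS.
\end{equation}
\end{theorem}

Here $H$ is the average of the principal curvatures of $\partial G$, taken positive for a ball.
It enters through the divergence theorem on a closed $C^2$ hypersurface
\cite[Chapter~10]{Giusti}:
\begin{equation}
\label{tangential}
\int_{\partial G}(I-\nu\otimes\nu):\nabla V\,dS=(n-1)\int_{\partial G}H\,\nu\cdot V\,dS.
\end{equation}
For $n\le7$, the Sobolev embedding makes the integrand on the left of \eqref{CH2} integrable.
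For larger $n$ it need not be, and we read the integral as the limit, as $t\to\infty$, of the
integrals over $\{|\phi_k|<t\}$. The proof shows that this limit exists when
$S_{\xi_k}[\phi_k]<\infty$. It equals the Lebesgue integral whenever the latter exists.

\section{The Poisson--Boltzmann Electrostatics}
\label{s:PB}

We first construct the potential and bound it uniformly.

\begin{theorem}
\label{t:PB}
For each $\phi\in L^4(\Omega)$, the functional $E_\phi$ has exactly one minimizer $\psi_\phi$
in $\calA$. It is the only weak solution of \eqref{PB}, that is, the only $\psi\in\calA$ with
\begin{equation}
\label{weak}
\int_\Omega\left[\ve(\phi)\nabla\psi\cdot\nabla\zeta+(\phi-1)^2B'(\psi)\zeta\right]dx
=\int_\Omega\rho\zeta\,dx\qquad\forall\zeta\in H_0^1(\Omega).
\end{equation}
Moreover, $\|\psi_\phi\|_\infty\le M$ for a constant $M$ that does not depend on $\phi$.
\end{theorem}

\begin{proof}
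On $\calA$, the functional $E_\phi$ is strictly convex, finite at $\psi_\infty$, coercive by
Poincar\'e's inequality, and lower semicontinuous by Fatou's lemma. So it has a unique
minimizer $\psi$.

For $t\ge t_0:=\|\psi_\infty\|_\infty$, put
\[
v=(|\psi|-t)^+\in H_0^1(\Omega),\qquad\lambda(t)=|\{|\psi|>t\}|,\qquad
y(t)=\|v\|_1=\int_t^\infty\lambda(s)\,ds.
\]
The truncation $\psi^t=\max(-t,\min(\psi,t))$ belongs to $\calA$, and $B(\psi^t)\le B(\psi)$ by
(A4). Hence $E_\phi[\psi]\le E_\phi[\psi^t]$ gives
$\ve_*\|\nabla v\|_2^2\le2\|\rho\|_\infty\,y$. By the inequalities of H\"older and Sobolev,
\[
y^2\le\lambda^{5/3}\|v\|_6^2\le C\lambda^{5/3}y,
\]
where $C>0$ is independent of $\phi$ and $t$. Thus $y(t_0)\le C|\Omega|^{5/3}$. Since
$y'=-\lambda$ a.e., we also have $(y^{2/5})'\le-\frac25C^{-3/5}$ a.e.\ on $\{y>0\}$. Therefore
$y$ vanishes at $M=t_0+\frac52C|\Omega|^{2/3}$, which means that $|\psi|\le M$ a.e.

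As $\psi$ is bounded, we may differentiate $E_\phi[\psi+s\zeta]$ at $s=0$ for
$\zeta\in C_c^1(\Omega)$. This gives \eqref{weak} for such $\zeta$, and then for all $\zeta$ by
density, because $(\phi-1)^2B'(\psi)\in L^2(\Omega)$. If there are two weak solutions, we
subtract their equations and test with their difference. Since $B'$ is nondecreasing, the
difference has zero gradient and so vanishes.
\end{proof}

The next theorem contains all the continuity that we need.

\begin{theorem}
\label{t:cont}
Let $\phi_k,\phi\in L^4(\Omega)$ and $\|\phi_k-\phi\|_2\to0$. Then
$\psi_{\phi_k}\to\psi_\phi$ in $H^1(\Omega)$, $F_{\rm ele}[\phi_k]\to F_{\rm ele}[\phi]$, and
$T_{\rm ele}(\phi_k)\to T_{\rm ele}(\phi)$ in $L^1(\Omega)$.
\end{theorem}

\begin{proof}
We use dominated convergence in the following form: if $f_k\to f$ in $L^p(\Omega)$ with
$p<\infty$, and if $h_k\to h$ in measure with $\sup_k\|h_k\|_\infty<\infty$, then
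$h_kf_k\to hf$ in $L^p(\Omega)$.

Write $\psi_k=\psi_{\phi_k}$, $\psi=\psi_\phi$, $m_k=(\phi_k-1)^2$, and $m=(\phi-1)^2$. Then
$\|m_k-m\|_1\to0$, and $\ve(\phi_k)\to\ve(\phi)$ boundedly and in measure. Test both equations
\eqref{weak} with $v_k=\psi_k-\psi$ and subtract:
\begin{multline*}
\int_\Omega\left[\ve(\phi_k)|\nabla v_k|^2+m_k\bigl(B'(\psi_k)-B'(\psi)\bigr)v_k\right]dx\\
=\int_\Omega\left[\bigl(\ve(\phi)-\ve(\phi_k)\bigr)\nabla\psi\cdot\nabla v_k
+(m-m_k)B'(\psi)v_k\right]dx.
\end{multline*}
The second term on the left is nonnegative, and $|v_k|\le2M$. Young's inequality gives
\[
\frac{\ve_*}2\|\nabla v_k\|_2^2
\le\frac1{2\ve_*}\bigl\|\bigl(\ve(\phi)-\ve(\phi_k)\bigr)\nabla\psi\bigr\|_2^2
+2M\|B'(\psi)\|_\infty\|m_k-m\|_1\to0.
\]
So $\psi_k\to\psi$ in $H^1(\Omega)$, and $B(\psi_k)\to B(\psi)$ boundedly and in measure. It
follows that $\ve(\phi_k)\nabla\psi_k\otimes\nabla\psi_k\to\ve(\phi)\nabla\psi\otimes\nabla\psi$,
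$m_kB(\psi_k)\to mB(\psi)$, and $\rho\psi_k\to\rho\psi$ in $L^1(\Omega)$. Both $T_{\rm ele}$ and
the integrand of $F_{\rm ele}$ are linear in these three quantities.
\end{proof}

\begin{remark}
The limit in \eqref{fele} is the classical dielectric boundary force when the latter is
defined. Suppose that $G$ is open, $\overline G\subset\Omega$, $\partial G$ is $C^2$, and
$\psi=\psi_{\chi_G}$ is $H^2$ on each side of $\partial G$. (This is the transmission
regularity quoted in \cite{DLL}; none of our theorems needs it.) On each side, \eqref{PB} gives
$\nabla\cdot T_{\rm ele}=-\rho\nabla\psi$. The flux $D=\ve\nabla\psi\cdot\nu$ and the tangential
gradient $\tau$ of $\psi$ do not jump across $\partial G$, and
\[
T_{\rm ele}\,\nu=D\tau+\left[\frac{D^2}{2\ve}-\frac\ve2|\tau|^2-(1-\chi_G)B(\psi)\right]\nu.
\]
Integration by parts on the two sides thus turns the limit in \eqref{fele} into
\[
\int_{\partial G}\left[\frac12\left(\frac1{\ve_{\rm p}}-\frac1{\ve_{\rm w}}\right)D^2
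+\frac{\ve_{\rm w}-\ve_{\rm p}}2|\tau|^2+B(\psi)\right]\nu\cdot V\,dS.
\]
\end{remark}

\section{Free-Energy Convergence}
\label{s:energy}

We prove a lower and an upper bound for $S_\xi$, and then add the other terms of the free
energy. To each $\phi\in H^1(\Omega)$ with $S_\xi[\phi]<\infty$ we associate the function
$\eta=\int_0^\phi\sqrt{2W(s)}\,ds$. Note that $\phi\in L^4(\Omega)$. The chain rule for the
truncations of $\phi$ and dominated convergence show that $\eta\in W^{1,1}(\Omega)$, with
\begin{equation}
\label{eta}
\nabla\eta=\sqrt{2W(\phi)}\,\nabla\phi,\qquad|\nabla\eta|\le e_\xi(\phi).
\end{equation}
We denote by $\eta_k$ the function associated with $\phi_k$.

\begin{lemma}
\label{l:lower}
Let $\Omega\subset\R^n$ be bounded and open. Suppose that $\phi_k\in H^1(\Omega)$,
$\phi_k\to\phi$ in measure, and $\sup_kS_{\xi_k}[\phi_k]<\infty$. Then $\phi=\chi_G$ for a set
$G$ with $P_\Omega(G)\le\liminf_kS_{\xi_k}[\phi_k]$. Moreover, $\|\phi_k-\chi_G\|_4\to0$ and
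\begin{equation}
\label{weaketa}
\int_\Omega\nabla\eta_k\cdot h\,dx\to-\int_\Omega\nu\cdot h\,d\mu
\qquad\forall h\in C_c(\Omega,\R^n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_k$ be the characteristic function of $\{\phi_k>1/2\}$. Then
$18|\phi_k-\chi_k|^4\le W(\phi_k)$, so $\|\phi_k-\chi_k\|_4^4=O(\xi_k)$. Hence $\chi_k\to\phi$
in measure. It follows that $\phi$ is a characteristic function $\chi_G$, and that $\chi_k$,
and with it $\phi_k$, tends to $\chi_G$ in $L^4(\Omega)$. Next,
\[
|\eta_k-\chi_G|=\left|\int_{\chi_G}^{\phi_k}6|s(1-s)|\,ds\right|
\le3|\phi_k-\chi_G|^2+2|\phi_k-\chi_G|^3,
\]
so $\|\eta_k-\chi_G\|_1\to0$. For $h\in C_c^1(\Omega,\R^n)$, we deduce from \eqref{eta} that
\[
\int_G\nabla\cdot h\,dx=-\lim_{k\to\infty}\int_\Omega\nabla\eta_k\cdot h\,dx
\le\|h\|_\infty\liminf_{k\to\infty}S_{\xi_k}[\phi_k].
\]
This proves the bound on $P_\Omega(G)$, and \eqref{weaketa} for such $h$. Since
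$\|\nabla\eta_k\|_1$ is bounded, \eqref{weaketa} extends to $C_c(\Omega,\R^n)$ by uniform
approximation.
\end{proof}

For the upper bound, we place a transition layer around each level $t$ of a smooth function
$u$. We do not compute the energy of any one layer. We estimate only the mean over $t$.

\begin{lemma}
\label{l:upper}
If $P_\Omega(G)<\infty$, there are $\varphi_k\in H^1(\Omega)$ with $0\le\varphi_k\le1$,
$\|\varphi_k-\chi_G\|_1\to0$, and $\limsup_kS_{\xi_k}[\varphi_k]\le P_\Omega(G)$.
\end{lemma}

\begin{proof}
The function $q(z)=1/(1+\exp(-6z))$ increases from $0$ to $1$ and solves $q'=\sqrt{2W(q)}$.
Its derivative decays exponentially, and $\int_\R q'(z)^2\,dz=\int_0^1\sqrt{2W(s)}\,ds=1$.

Fix $\delta\in(0,1]$. By (F1), there is $u\in C^\infty(\overline\Omega)$ with
$\|u-\chi_G\|_1<\delta^2$ and $\|\nabla u\|_1<P_\Omega(G)+\delta$. For $\xi>0$ and $t\in(0,1)$,
define
\[
a=\sqrt{|\nabla u|^2+\delta^2},\qquad z=\frac{u-t}{\xi a},\qquad\varphi_{\xi,t}=q(z).
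\]
With $K=\|\nabla a/a\|_\infty$, we have
$\xi|\nabla z|=|\nabla u-\xi z\nabla a|/a\le1+K\xi|z|$. Therefore
\[
e_\xi(\varphi_{\xi,t})=\frac{q'(z)^2}{2\xi}\left(\xi^2|\nabla z|^2+1\right)
\le\frac{q'(z)^2}{\xi}\,(1+K\xi|z|)^2.
\]
At each fixed $x$, we integrate in $t$ and change the variable to $z$, so that
$|dt|=\xi a(x)\,|dz|$. By Fubini's theorem,
\begin{equation}
\label{mean}
\int_0^1S_\xi[\varphi_{\xi,t}]\,dt
\le\int_\Omega a\,dx\int_\R q'(z)^2(1+K\xi|z|)^2\,dz.
\end{equation}
As $\xi\to0$, the right-hand side tends to $\int_\Omega a\,dx<P_\Omega(G)+(1+|\Omega|)\delta$.
Also, $\varphi_{\xi,t}(x)\to\chi_{\{u>t\}}(x)$ whenever $t\ne u(x)$, so that
\[
\lim_{\xi\to0}\int_0^1\|\varphi_{\xi,t}-\chi_G\|_1\,dt
=\int_\Omega\int_0^1|\chi_{\{u>t\}}-\chi_G|\,dt\,dx\le\|u-\chi_G\|_1<\delta^2.
\]
Consequently, for every sufficiently small $\xi$, the inequality
\begin{equation}
\label{goodlevel}
S_\xi[\varphi_{\xi,t}]+\frac1\delta\|\varphi_{\xi,t}-\chi_G\|_1<P_\Omega(G)+(2+|\Omega|)\delta
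\end{equation}
holds in the mean over $t\in(0,1)$, and hence for some $t$. Let $\delta_k\to0$ so slowly that,
for all large $k$, this applies with $\delta=\delta_k$ and $\xi=\xi_k$. By \eqref{goodlevel},
the resulting functions $\varphi_k$ satisfy the energy bound, and
$\|\varphi_k-\chi_G\|_1=O(\delta_k)$.
\end{proof}

We group the remaining terms of the free energy into a singular part and a regular part:
\[
J[\phi]=\rho_0\int_\Omega(\phi-1)^2U^+\,dx,\qquad
R[\phi]=\int_\Omega\left[P_0\phi^2-\rho_0(\phi-1)^2U^-\right]dx+F_{\rm ele}[\phi].
\]
Then \eqref{Fxi} and \eqref{F0} read
\begin{equation}
\label{split}
F_\xi[\phi]=\gamma_0S_\xi[\phi]+J[\phi]+R[\phi],\qquad
F_0[\chi_G]=\gamma_0P_\Omega(G)+J[\chi_G]+R[\chi_G].
\end{equation}
Since $U^-$ is bounded, Theorem~\ref{t:cont} shows that each of the three terms of $R$ is
finite on $L^4(\Omega)$ and continuous there under $L^2$-convergence.

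\begin{lemma}
\label{l:three}
Suppose that $\phi_k\to\phi$ in measure and $\sup_kF_{\xi_k}[\phi_k]<\infty$. Then
$\phi=\chi_G$ with $P_\Omega(G)<\infty$, $\|\phi_k-\chi_G\|_4\to0$, and
\begin{equation}
\label{three}
\liminf_{k\to\infty}S_{\xi_k}[\phi_k]\ge P_\Omega(G),\qquad
\liminf_{k\to\infty}J[\phi_k]\ge J[\chi_G],\qquad\lim_{k\to\infty}R[\phi_k]=R[\chi_G].
\end{equation}
\end{lemma}

\begin{proof}
We have $F_{\rm ele}[\phi_k]\ge-E_{\phi_k}[\psi_\infty]$, and $W$ has quartic growth. So there
are constants $C$ and $C'$ with
\[
R[\phi_k]\ge-C\int_\Omega(1+\phi_k^2)\,dx\ge-\frac{\gamma_0}2\int_\Omega W(\phi_k)\,dx-C'.
\]
As $J\ge0$ and $\xi_k\le1$, this gives
$F_{\xi_k}[\phi_k]\ge\frac{\gamma_0}2S_{\xi_k}[\phi_k]-C'$, and Lemma~\ref{l:lower} applies.
The assertion on $J$ is Fatou's lemma, and that on $R$ is its continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Gamma}]
(1) We may assume that the lower limit is not $+\infty$. Pass to a subsequence that realizes
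it and has energies bounded above. Then \eqref{split} and \eqref{three} give the claim.

(2) If $F_0[\phi]=+\infty$, take $\phi_k=\phi$. Otherwise $\phi=\chi_G$ with
$P_\Omega(G)<\infty$. Let $\varphi_k$ be given by Lemma~\ref{l:upper}. Let $O_r$ be the union
of the open balls of radius $r$ about $x_1,\dots,x_N$. By (A2), $U^+$ has a finite upper bound
$\Lambda(r)$ on $\Omega\setminus O_r$ for each $r>0$. Choose $r_k\to0$ so slowly that
$\Lambda(r_k)\|\varphi_k-\chi_G\|_1\to0$, and set
\[
b_k(x)=\left(1-\frac{{\rm dist}(x,O_{r_k})}{\xi_k}\right)^+,\qquad
\phi_k=\max(\varphi_k,b_k)\in H^1(\Omega).
\]
Then $0\le\phi_k\le1$ and $\phi_k\to\chi_G$ in $L^1(\Omega)$, hence in $L^2(\Omega)$. So
$R[\phi_k]\to R[\chi_G]$.

The density $e_{\xi_k}(b_k)$ is $O(1/\xi_k)$ and vanishes a.e.\ outside the $N$ shells
$r_k\le|x-x_i|\le r_k+\xi_k$. At almost every point, $e_{\xi_k}(\phi_k)$ equals either
$e_{\xi_k}(\varphi_k)$ or $e_{\xi_k}(b_k)$. Thus
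\[
S_{\xi_k}[\phi_k]\le S_{\xi_k}[\varphi_k]+O\bigl((r_k+\xi_k)^2\bigr)\le P_\Omega(G)+o(1).
\]
Finally, $\phi_k=1$ on $\Omega\cap O_{r_k}$, and $(1-\phi_k)^2\le1-\varphi_k$ everywhere. Hence
\[
J[\phi_k]\le\rho_0\int_{\Omega\setminus O_{r_k}}(1-\varphi_k)U^+\,dx
\le J[\chi_G]+\rho_0\Lambda(r_k)\|\varphi_k-\chi_G\|_1=J[\chi_G]+o(1).
\]
Inserting these three estimates in \eqref{split} proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:min}]
We have $F_0[\chi_\Omega]<\infty$. The lower bound on $R$ in the proof of Lemma~\ref{l:three}
gives $F_0[\chi_G]\ge\gamma_0P_\Omega(G)-C'$ for all $G$. So the infimum is finite, and by (F2)
some minimizing sequence converges in $L^1(\Omega)$. Its limit is a minimizer, because $F_0$,
like every $\Gamma$-limit, is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:parts}]
Lemma~\ref{l:three} applies once finitely many terms are discarded. So each term of
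$R[\phi_k]$ converges to the corresponding term of $R[\chi_G]$, and
\[
\gamma_0S_{\xi_k}[\phi_k]+J[\phi_k]\to\gamma_0P_\Omega(G)+J[\chi_G]<\infty.
\]
By \eqref{three},
\[
\gamma_0\limsup_{k\to\infty}S_{\xi_k}[\phi_k]
=\gamma_0P_\Omega(G)+J[\chi_G]-\liminf_{k\to\infty}J[\phi_k]\le\gamma_0P_\Omega(G).
\]
Hence $S_{\xi_k}[\phi_k]\to P_\Omega(G)$, and then $J[\phi_k]\to J[\chi_G]$. Since
$U=U^+-U^-$, all four limits follow.
\end{proof}

\section{Force Convergence}
\label{s:force}

We first reduce Theorem~\ref{t:force} to Theorem~\ref{t:CH}, and then prove the latter.

\begin{proof}[Proof of Theorem~\ref{t:force}]
By Lemma~\ref{l:three}, $\phi_k\to\chi_G$ in $L^2(\Omega)$. This gives \eqref{fvol}. It gives
\eqref{fvdW} as well, since in that case $U$ and $\nabla U$ are bounded on the support of $V$.
Theorem~\ref{t:cont} gives \eqref{fele}. By Theorem~\ref{t:parts},
$S_{\xi_k}[\phi_k]\to P_\Omega(G)$, so \eqref{fsur} follows from \eqref{CH1} with
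$\Psi=\nabla V$.
\end{proof}

The weak convergence \eqref{weaketa} applies only to expressions that are linear in
$\nabla\eta_k$. The next lemma compares the stress tensor with such an expression. Define the
bilinear map
\[
L(v,g)=v\otimes g-(v\cdot g)I\qquad(v,g\in\R^n).
\]

\begin{lemma}
\label{l:identity}
Let $\Omega\subset\R^n$ be bounded and open, let $\phi\in H^1(\Omega)$ have
$S_\xi[\phi]<\infty$, and let $g$ be a vector field with $|g|\le1$. Put $e=e_\xi(\phi)$ and
$d=e+g\cdot\nabla\eta$. Then, a.e.\ in $\Omega$, we have $d\ge0$ and
\[
|T_\xi(\phi)-L(\nabla\eta,g)|\le C_n\sqrt{e\,d},\qquad C_n=2+\sqrt{2n}.
\]
\end{lemma}

\begin{proof}
Let $p=\sqrt\xi\,\nabla\phi$ and $w=\sqrt{2W(\phi)/\xi}$. Then $2e=|p|^2+w^2$, $\nabla\eta=wp$,
and $T_\xi(\phi)=eI-p\otimes p$. Hence
\begin{equation}
\label{identity}
T_\xi(\phi)-L(\nabla\eta,g)=d\,I-p\otimes(p+wg).
\end{equation}
By \eqref{eta}, $0\le d\le2e$, so the first term has norm at most $\sqrt{2n\,ed}$. The second
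has norm at most $2\sqrt{ed}$, because $|p|^2\le2e$ and
$|p+wg|^2\le|p|^2+2wp\cdot g+w^2=2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CH}]
We discard the finitely many $k$ with $S_{\xi_k}[\phi_k]=\infty$, so that Lemma~\ref{l:lower}
applies. Write $P=P_\Omega(G)$ and let $\sigma>0$. By \eqref{perimeter} and \eqref{GaussGreen},
there is $g\in C_c^1(\Omega,\R^n)$ with $|g|\le1$ and
\[
\int_\Omega(1-g\cdot\nu)\,d\mu\le\sigma.
\]
Let $d_k=e_{\xi_k}(\phi_k)+g\cdot\nabla\eta_k$. The convergence of the energies and
\eqref{weaketa} give
\[
\int_\Omega d_k\,dx\to P-\int_\Omega g\cdot\nu\,d\mu\le\sigma.
\]
Taking $h=\Psi g-({\rm tr}\,\Psi)g$ in \eqref{weaketa} gives
\[
\int_\Omega L(\nabla\eta_k,g):\Psi\,dx\to\int_\Omega L(-\nu,g):\Psi\,d\mu.
\]
Lemma~\ref{l:identity} and the Cauchy--Schwarz inequality now yield
\[
\limsup_{k\to\infty}\left|\int_\Omega T_{\xi_k}(\phi_k):\Psi\,dx
-\int_\Omega L(-\nu,g):\Psi\,d\mu\right|\le C_n\|\Psi\|_\infty\sqrt{P\sigma}.
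\]
Moreover, $L(-\nu,\nu)=I-\nu\otimes\nu$ and $|g-\nu|^2\le2(1-g\cdot\nu)$, so that
\[
\int_\Omega|L(-\nu,g)-(I-\nu\otimes\nu)|\,d\mu
\le(1+\sqrt n)\int_\Omega|g-\nu|\,d\mu\le(1+\sqrt n)\sqrt{2P\sigma}.
\]
Combining the last two estimates and letting $\sigma\to0$ proves \eqref{CH1}.

For \eqref{CH2}, let $\phi\in H^2(\Omega)$ have $S_\xi[\phi]<\infty$. The tensor
$\frac12|\nabla\phi|^2I-\nabla\phi\otimes\nabla\phi$ belongs to $W^{1,1}$ and has divergence
$-\Delta\phi\,\nabla\phi$. For $t\ge1$, the truncation $\phi^t=\max(-t,\min(\phi,t))$ satisfies
$W(\phi^t)\in H^1(\Omega)$ and $W(\phi^t)\le W(\phi)$. Hence, as $t\to\infty$,
\[
\int_{\{|\phi|<t\}}W'(\phi)\nabla\phi\cdot V\,dx
=-\int_\Omega W(\phi^t)\,\nabla\cdot V\,dx\to-\int_\Omega W(\phi)\,\nabla\cdot V\,dx.
\]
The left-hand side of \eqref{CH2} therefore equals
$-\int_\Omega T_{\xi_k}(\phi_k):\nabla V\,dx$. For a $C^2$ boundary, the divergence theorem
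shows that $\mu$ is the surface measure of $\partial G$. So \eqref{CH2} follows from
\eqref{CH1} and \eqref{tangential}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABO}
G.~Alberti, S.~Baldo, and G.~Orlandi.
Variational convergence for functionals of Ginzburg--Landau type.
{\em Indiana Univ. Math. J.}, 54:1411--1472, 2005.

\bibitem{CDL}
S.~Conti and C.~De~Lellis.
Sharp upper bounds for a variational problem with singular perturbation.
{\em Math. Ann.}, 338:119--146, 2007.

\bibitem{DLL}
S.~Dai, B.~Li, and J.~Lu.
Convergence of phase-field free energy and boundary force for molecular solvation.
arXiv:1606.04620, 2016.

\bibitem{DSM}
J.~Dzubiella, J.~M.~J. Swanson, and J.~A. McCammon.
Coupling hydrophobicity, dispersion, and electrostatics in continuum solvent models.
{\em Phys. Rev. Lett.}, 96:087802, 2006.

\bibitem{ETT}
B.~Engquist, A.-K. Tornberg, and R.~Tsai.
Discretization of Dirac delta functions in level set methods.
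{\em J. Comput. Phys.}, 207:28--51, 2005.

\bibitem{EG}
L.~C. Evans and R.~F. Gariepy.
{\em Measure Theory and Fine Properties of Functions}.
CRC Press, 1992.

\bibitem{FLS}
J.~Fischer, T.~Laux, and T.~M. Simon.
Convergence rates of the Allen--Cahn equation to mean curvature flow: A short proof based on
relative entropies.
arXiv:2002.11994, 2020.

\bibitem{Giusti}
E.~Giusti.
{\em Minimal Surfaces and Functions of Bounded Variation}.
Birkh\"auser, 1984.

\bibitem{HKL}
R.~Hardt, D.~Kinderlehrer, and F.-H. Lin.
Stable defects of minimizers of constrained variational principles.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 5:297--322, 1988.

\bibitem{LS}
T.~Laux and T.~M. Simon.
Convergence of the Allen--Cahn equation to multi-phase mean-curvature flow.
arXiv:1606.07318, 2016.

\bibitem{LSU}
T.~Laux, K.~Stinson, and C.~Ullrich.
Diffuse-interface approximation and weak-strong uniqueness of anisotropic mean curvature flow.
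arXiv:2212.11939, 2022.

\bibitem{LeSternberg}
N.~Q. Le and P.~Sternberg.
Asymptotic behavior of Allen--Cahn type energies and Neumann eigenvalues via inner variations.
arXiv:1805.02604, 2018.

\bibitem{LiLiu}
B.~Li and Y.~Liu.
Diffused solute-solvent interface with Poisson--Boltzmann electrostatics: Free-energy variation
and sharp-interface limit.
{\em SIAM J. Appl. Math.}, 75:2072--2092, 2015.

\bibitem{LiZhao}
B.~Li and Y.~Zhao.
Variational implicit solvation with solute molecular mechanics: From diffuse-interface to
sharp-interface models.
{\em SIAM J. Appl. Math.}, 73:1--23, 2013.

\bibitem{LM}
S.~Luckhaus and L.~Modica.
The Gibbs--Thompson relation within the gradient theory of phase transitions.
{\em Arch. Rational Mech. Anal.}, 107:71--83, 1989.

\bibitem{Modica}
L.~Modica.
The gradient theory of phase transitions and the minimal interface criterion.
{\em Arch. Rational Mech. Anal.}, 98:123--142, 1987.

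\bibitem{MM}
L.~Modica and S.~Mortola.
Un esempio di $\Gamma^-$-convergenza.
{\em Boll. Un. Mat. Ital. B (5)}, 14:285--299, 1977.

\bibitem{Poliakovsky}
A.~Poliakovsky.
A method for establishing upper bounds for singular perturbation problems.
{\em C. R. Acad. Sci. Paris, Ser. I}, 341:97--102, 2005.

\bibitem{Spector}
D.~Spector.
Simple proofs of some results of Reshetnyak.
{\em Proc. Amer. Math. Soc.}, 139:1681--1690, 2011.

\bibitem{Stampacchia}
G.~Stampacchia.
Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients
discontinus.
{\em Ann. Inst. Fourier}, 15:189--258, 1965.

\bibitem{Sternberg}
P.~Sternberg.
The effect of a singular perturbation on nonconvex variational problems.
{\em Arch. Rational Mech. Anal.}, 101:209--260, 1988.

\bibitem{CH26}
Sharp phase convergence and the initial chemical layer in the Cahn--Hilliard limit.
Preprint, arXiv:2612.27816, 2026.

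\end{thebibliography}

\end{document}
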